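\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Eq}{(\mathscr{E}_{\lambda,\mu})}

\begin{document}

\title[High multiplicity and chaos via Schauder's theorem]{High multiplicity and chaos for an indefinite problem\\ via Schauder's fixed point theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Boscaggin, Feltrin and Sovrano on the equation
\[
u''+cu'+\bigl(\lambda a^{+}(x)-\mu a^{-}(x)\bigr)g(u)=0,
\]
where $a(x)$ is a periodic weight with $m$ positive humps per period and $g(u)$ is a continuous nonlinearity modelled on $u^{2}(1-u)$. For $\lambda$ large, and then $\mu$ large, there are $3^{m}-1$ positive periodic solutions, as well as positive entire solutions coded by all non-zero sequences of three symbols. We treat the heights of the solution on the humps as additional unknowns, and obtain every solution from one application of the Schauder--Tychonoff theorem. No degree theory, homotopy or periodic approximation is used. The hypotheses and conclusions are those of the original theorem.
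\end{abstract}

\maketitle

\section{Introduction and statement of the results}\label{sec-1}

This paper is concerned with positive solutions, in the Carath\'eodory sense, of the indefinite equation
\[
u''+cu'+a_{\lambda,\mu}(x)g(u)=0,\qquad a_{\lambda,\mu}:=\lambda a^{+}-\mu a^{-},
\leqno{\Eq}
\]
where $c\in\R$ and $\lambda,\mu>0$. Throughout, $a\colon\R\to\R$ is locally integrable and $P$-periodic, and it satisfies the following condition.
\begin{itemize}
\item[$(a_{*})$] \emph{There are points $\sigma_{1}<\tau_{1}<\dots<\sigma_{m}<\tau_{m}<\sigma_{m+1}=\sigma_{1}+P$, with $m\geq1$, such that $a\geq0$, $a\not\equiv0$ on each $I_{j}^{+}:=[\sigma_{j},\tau_{j}]$, and $a\leq0$, $a\not\equiv0$ on each $I_{j}^{-}:=[\tau_{j},\sigma_{j+1}]$.}
\end{itemize}
We extend the notation to all $j\in\Z$ by $\sigma_{j+m}=\sigma_{j}+P$ and $\tau_{j+m}=\tau_{j}+P$. The function $g\colon[0,1]\to\R$ is continuous, and we always assume
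\[
g(0)=g(1)=0,\qquad g>0\ \text{ on }\mathopen{]}0,1\mathclose{[},
\leqno{(g_{*})}
\]
\[
\lim_{s\to0^{+}}\frac{g(s)}{s}=0,
\leqno{(g_{0})}
\]
\[
\limsup_{s\to1^{-}}\frac{g(s)}{1-s}<+\infty.
\leqno{(g_{1})}
\]

The equation describes stationary allele frequencies under migration and selection, and $g(u)=u^{2}(1-u)$ corresponds to complete dominance. In that setting Lou, Ni and Su \cite{LNS} found two non-constant solutions of the Neumann problem. The idea that many nodal domains of the weight should produce many positive solutions goes back to \cite{GRLG}. For superlinear equations it was carried out by shooting in \cite{GHZ} and by degree theory in \cite{FZ15,FZ17}. The count $3^{m}-1$ appeared in \cite{BFZ18} for super-sublinear equations. For $\Eq$, Feltrin and Sovrano \cite{FS} treated two humps with Dirichlet or Neumann conditions. The general case was settled by Boscaggin, Feltrin and Sovrano \cite{BFS}, whose main theorem we prove again here.

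To state it, set
\[
M_{j}(u):=\max_{I_{j}^{+}}u,\qquad j\in\Z.
\]
Given $0<r<\rho<R<1$, we say that $u$ is \emph{coded} by a finite or two-sided string $\mathcal{S}=(\mathcal{S}_{j})$ of symbols $0,1,2$ if, for every index $j$ of the string,
\[
M_{j}(u)<r\ \text{ if }\mathcal{S}_{j}=0,\qquad
r<M_{j}(u)<\rho\ \text{ if }\mathcal{S}_{j}=1,\qquad
\rho<M_{j}(u)<R\ \text{ if }\mathcal{S}_{j}=2.
\]

\begin{theorem}[{\cite[Theorem 1.2]{BFS}}]\label{th-mult}
For every $\rho\in\mathopen{]}0,1\mathclose{[}$ there is $\lambda^{*}=\lambda^{*}(\rho)>0$ with the following property. For each $\lambda>\lambda^{*}$ there are $r,R$ with $0<r<\rho<R<1$, and $\mu^{*}>0$, such that, for all $\mu>\mu^{*}$, every non-zero string $\mathcal{S}\in\{0,1,2\}^{m}$ codes a positive $P$-periodic solution of $\Eq$. In particular, there are at least $3^{m}-1$ non-constant positive $P$-periodic solutions.
\end{theorem}

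The same argument gives the symbolic dynamics on the whole line.

\begin{theorem}[{\cite[Theorem 1.3]{BFS}}]\label{th-chaos}
The constants in Theorem~\ref{th-mult} can be chosen so that, for all $\mu>\mu^{*}$, every non-zero sequence $\mathcal{S}\in\{0,1,2\}^{\Z}$ codes a positive solution of $\Eq$ on $\R$. If $\mathcal{S}$ is $km$-periodic for an integer $k\geq1$, the solution can be taken $kP$-periodic.
\end{theorem}

For completeness we also recover the remaining theorem of \cite{BFS}, in which $\mu$ is only required to make the mean of the weight negative. It is not needed for the two results above.

\begin{theorem}[{\cite[Theorem 1.1]{BFS}}]\label{th-exis}
Suppose that $g\in\mathcal{C}^{1}([0,1])$, and let $\rho\in\mathopen{]}0,1\mathclose{[}$. If $\lambda>\lambda^{*}(\rho)$ and $\int_{0}^{P}a_{\lambda,\mu}<0$, then $\Eq$ has non-constant positive $P$-periodic solutions $u_{s}$ and $u_{\ell}$ with $0<\|u_{s}\|_{\infty}<\rho<\|u_{\ell}\|_{\infty}<1$.
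\end{theorem}

The proof of Theorem~\ref{th-mult} in \cite{BFS} is the only one we know of. It computes the coincidence degree of a family of auxiliary sets by means of two homotopies, each with its own a priori estimates, and then combines these degrees through a combinatorial lemma from \cite{BFZ18}. Theorem~\ref{th-chaos} follows there by a passage to the limit.

Our argument attaches to each hump $I_{j}^{+}$ an unknown height $t_{j}$, confined to the interval prescribed by $\mathcal{S}_{j}$. On that hump we replace $g(u)$ by
\[
g\bigl(u-M_{j}(u)+t_{j}\bigr).
\]
The argument of $g$ now has maximum exactly $t_{j}$, and it has the same derivatives as $u$. Estimates at the three levels $r,\rho,R$ therefore apply to it, whatever the true height of $u$ may be. One fixed point argument determines $u$ and all the $t_{j}$, and the estimates force $M_{j}(u)=t_{j}$. The levels $r$ and $R$, which are treated separately in \cite{BFS}, are handled by the same lemma.

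Several ingredients are borrowed. The three levels come from \cite{BFZ18,BFS}, and so do the mechanisms that exclude them: concavity on the humps, and fast growth on the negativity intervals (see also \cite{BFZ16,FZ15,FZ17}). The truncation in \eqref{eq-mod} is standard in the method of lower and upper solutions \cite{DH}. The projection in \eqref{eq-t} is the usual way of deducing the Poincar\'e--Miranda theorem from Brouwer's (see \cite{Ma} for a survey of these theorems). Precup \cite{Pr} and Kwong \cite{Kw} derived compression--expansion theorems from Schauder's theorem in a similar spirit, and a Poincar\'e--Miranda theorem on a countable product is used for symbolic dynamics in \cite{BT}. Our contribution is the vertical shift above, which makes such an argument available for $\Eq$.

Section~\ref{sec-2} contains three elementary lemmas. Theorems~\ref{th-mult} and~\ref{th-chaos} are proved in Section~\ref{sec-3}, and Theorem~\ref{th-exis} in Section~\ref{sec-4}. Section~\ref{sec-5} collects some remarks.

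\section{Setting and technical lemmas}\label{sec-2}

\subsection{Fixed point framework and notation}

The only topological tool is the Schauder--Tychonoff theorem \cite{GD}: \emph{a continuous map of a non-empty compact convex subset of a Hausdorff locally convex space into itself has a fixed point.}

We extend $g$ by zero outside $[0,1]$. For a compact interval $J$, we denote by $\pi_{J}(s)$ the point of $J$ nearest to $s$. We put
\[
Lu:=u''+cu'=e^{-cx}(e^{cx}u')',\qquad E:=e^{|c|P}.
\]
Functions to which $L$ is applied are of class $W^{2,1}_{\mathrm{loc}}$, and differential inequalities hold almost everywhere. If $Lu\leq0$ on a compact interval, then $e^{cx}u'$ is non-increasing, so $u$ attains its minimum at an endpoint. We call this the \emph{minimum principle}.

Suppose next that $u'(x_{0})\geq0$ and that $Lu\geq f_{2}-f_{1}$ on $[x_{0},x]$, where $f_{1},f_{2}\geq0$ and $x-x_{0}\leq P$. Integrating $(e^{cx}u')'$ gives
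\begin{equation}\label{eq-int}
u'(x)\geq\frac1E\int_{x_{0}}^{x}f_{2}-E\int_{x_{0}}^{x}f_{1}.
\end{equation}

\subsection{The constant $\lambda^{*}$}

\begin{lemma}\label{lem-rho}
For every $\rho\in\mathopen{]}0,1\mathclose{[}$ there is $\lambda^{*}>0$ such that, for $\lambda>\lambda^{*}$ and $j\in\Z$, no function $w$ satisfies
\[
w\geq0,\qquad Lw\leq-\lambda a^{+}g(w)\quad\text{on }I_{j}^{+},\qquad M_{j}(w)=\rho.
\]
\end{lemma}

\begin{proof}
Let $h$ be the strictly increasing solution of $Lh=0$ with $h(\sigma_{j})=0$ and $h(\tau_{j})=1$. For $x\in I_{j}^{+}$ set
\[
\varphi(x):=\rho\min\{h(x),1-h(x)\},\qquad\gamma(x):=\min_{[\varphi(x),\rho]}g.
\]
The function $\gamma$ is continuous, and it is positive in the interior of $I_{j}^{+}$. Let $\psi_{j}$ solve $L\psi_{j}=-a^{+}\gamma$ with $\psi_{j}(\sigma_{j})=\psi_{j}(\tau_{j})=0$. Then $\psi_{j}\geq0$ and $\psi_{j}\not\equiv0$. By periodicity,
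\[
\lambda^{*}:=\max_{j\in\Z}\frac{\rho}{\max\psi_{j}}
\]
is a maximum of $m$ positive numbers.

Suppose that $w$ is as in the statement, and let $w(x_{0})=\rho$. The minimum principle, applied to $w-\rho h$ on $[\sigma_{j},x_{0}]$ and to $w-\rho(1-h)$ on $[x_{0},\tau_{j}]$, gives $w\geq\varphi$. Hence $g(w)\geq\gamma$ and $L(w-\lambda\psi_{j})\leq0$. The minimum principle now gives $\rho\geq w\geq\lambda\psi_{j}$, so $\lambda\leq\lambda^{*}$.
\end{proof}

\subsection{One estimate for small and large solutions}

Fix $\lambda>0$. By $(g_{1})$ there is $K>0$ such that $g(s)\leq K(1-s)$ for all $s\leq1$. For $\theta\in\mathopen{]}0,1\mathclose{[}$ put
\[
\Lambda:=\lambda\int_{0}^{P}a^{+},\qquad\varepsilon:=\frac{\theta\,e^{-KEP\Lambda}}{EP\Lambda}.
\]
We call a level $t\in\mathopen{]}0,1\mathclose{[}$ \emph{$\theta$-admissible} if
\begin{equation}\label{eq-adm}
g(s)\leq\varepsilon t+K(t-s)\qquad\text{for all }s\leq t.
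\end{equation}
Every $t$ close to $0$ is $\theta$-admissible, because $\max_{[0,t]}g\leq\varepsilon t$ by $(g_{0})$. Every $t$ close to $1$ is $\theta$-admissible too, because $K(1-s)=K(1-t)+K(t-s)$ and $K(1-t)\leq\varepsilon t$.

\begin{lemma}\label{lem-level}
Let $t$ be $\theta$-admissible and let $x_{0}\leq x_{1}\leq x_{0}+P$. If $w(x_{0})=t$, $w'(x_{0})\geq0$, and
\[
w\leq t,\qquad Lw\geq-\lambda a^{+}g(w)\qquad\text{on }[x_{0},x_{1}],
\]
then
\[
\lambda\int_{x_{0}}^{x_{1}}a^{+}g(w)\leq\frac{\theta t}{EP}.
\]
\end{lemma}

\begin{proof}
The function $Y(x):=\lambda\int_{x_{0}}^{x}a^{+}g(w)$ is non-decreasing. By \eqref{eq-int} we have $w'\geq-EY$, and hence $t-w\leq EPY$. By \eqref{eq-adm}, therefore, $Y'\leq\lambda a^{+}(\varepsilon t+KEPY)$. Since $Y(x_{0})=0$, Gronwall's inequality gives $Y(x_{1})\leq\varepsilon t\Lambda e^{KEP\Lambda}=\theta t/(EP)$.
\end{proof}

\subsection{The constant $\mu^{*}$}

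Given $\rho$ and $\lambda$, choose $\frac12$-admissible levels $r$ and $R$ with $0<r<\rho<R<1$. Set
\begin{equation}\label{eq-mu}
\eta:=\min_{[r/2,R]}g,\qquad
A:=\min_{j\in\Z}\int_{I_{j}^{-}}\operatorname{dist}(\xi,\partial I_{j}^{-})\,a^{-}(\xi)\dd\xi,\qquad
\mu^{*}:=\frac{2E}{\eta A}.
\end{equation}
Both $\eta$ and $A$ are positive, by $(g_{*})$ and $(a_{*})$.

\begin{lemma}\label{lem-mu}
Let $\mu>\mu^{*}$, $j\in\Z$ and $t\in\{r,R\}$. Suppose that $M:=M_{j}(u)\geq t$ and that
\[
Lu\geq-\lambda a^{+}g(u-M+t)\ \text{ on }I_{j}^{+},\qquad
Lu\geq\mu a^{-}g(\min\{u,R\})\ \text{ on }I_{j-1}^{-}\cup I_{j}^{-}.
\]
Then $\max\{u(\tau_{j-1}),u(\sigma_{j+1})\}\geq M+1$.
\end{lemma}

\begin{proof}
Take $x_{0}\in I_{j}^{+}$ with $u(x_{0})=M$. The reflection $x\mapsto-x$ replaces $c$ by $-c$ and changes none of the constants, so we may assume $u'(x_{0})\geq0$. Apply Lemma~\ref{lem-level} to $w=u-M+t$ on $[x_{0},\tau_{j}]$. Together with \eqref{eq-int}, this gives
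\begin{equation}\label{eq-slope}
u'(x)\geq-\frac{t}{2P}+\frac{\mu}{E}\int_{x_{0}}^{x}a^{-}g(\min\{u,R\})\qquad\text{for }x\in[x_{0},\sigma_{j+1}].
\end{equation}
This interval has length at most $P$. Dropping the last term and integrating, we find $u\geq M-t/2\geq r/2$ on it. Thus $g(\min\{u,R\})\geq\eta$ in \eqref{eq-slope}. Integrating \eqref{eq-slope} again, now with the last term, we obtain
\[
u(\sigma_{j+1})\geq M-\frac t2+\frac{\mu\eta}{E}\int_{I_{j}^{-}}(\sigma_{j+1}-\xi)\,a^{-}(\xi)\dd\xi
\geq M-\frac12+\frac{\mu\eta A}{E}\geq M+1.\qedhere
\]
\end{proof}

\section{High multiplicity and symbolic dynamics}\label{sec-3}

We now prove the two main theorems together.

\begin{proof}[Proof of Theorems~\ref{th-mult} and~\ref{th-chaos}]
Given $\rho$, take $\lambda>\lambda^{*}$ as in Lemma~\ref{lem-rho}, then $r,R,\mu^{*}$ as in \eqref{eq-mu}, and let $\mu>\mu^{*}$. Fix a non-zero $\mathcal{S}\in\{0,1,2\}^{\Z}$. For Theorem~\ref{th-mult}, we extend the given finite string $m$-periodically. Put
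\[
J_{j}:=[0,r],\quad[r,\rho],\quad[\rho,R]\qquad\text{according as }\ \mathcal{S}_{j}=0,\ 1,\ 2.
\]
For $u\in\mathcal{C}(\R)$ and $\mathbf{t}=(t_{j})\in\prod_{j\in\Z}J_{j}$, define
\[
F(u,\mathbf{t}):=
\begin{cases}
\lambda a^{+}g\bigl(u-M_{j}(u)+t_{j}\bigr)&\text{on }I_{j}^{+},\\
-\mu a^{-}g(\min\{u,R\})&\text{on }I_{j}^{-}.
\end{cases}
\]
We consider the following system in the unknowns $u$ and $\mathbf{t}$:
\begin{align}
-Lu+u&=\pi_{[0,R]}(u)+F(u,\mathbf{t})\qquad\text{on }\R,\label{eq-mod}\\
t_{j}&=\pi_{J_{j}}\Bigl(t_{j}+(-1)^{\mathcal{S}_{j}}\bigl(M_{j}(u)-t_{j}\bigr)\Bigr)\qquad\text{for }j\in\Z.\label{eq-t}
\end{align}

\smallskip\noindent\emph{Step 1. The system has a solution with $u$ and $u'$ bounded.}
The Green function of $-L+1$ on $\R$ is
\[
G(x)=\frac{1}{2\omega}\,e^{-cx/2-\omega|x|},\qquad\omega:=\sqrt{1+c^{2}/4}.
\]
The right-hand side of \eqref{eq-mod} is bounded in absolute value by $b:=1+|a_{\lambda,\mu}|\max g$. Since $b$ is periodic and locally integrable, and $G,G'$ decay exponentially, the number $B:=\sup_{\R}\,(G+|G'|)*b$ is finite. Whenever $|f|\leq b$, the function $v=G*f$ solves $-Lv+v=f$ and satisfies $|v|,|v'|\leq B$.

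Let $\mathcal{K}$ be the set of pairs $(u,\mathbf{t})$ such that $|u|\leq B$, $u$ is $B$-Lipschitz, and $t_{j}\in J_{j}$ for all $j$. We give $\mathcal{C}(\R)\times\R^{\Z}$ the metrizable topology of locally uniform convergence in $u$ and componentwise convergence in $\mathbf{t}$. Then $\mathcal{K}$ is convex and, by the Arzel\`a--Ascoli theorem, compact. Define $\Phi\colon\mathcal{K}\to\mathcal{K}$ as follows: its first component is $G*\bigl(\pi_{[0,R]}(u)+F(u,\mathbf{t})\bigr)$, and its other components are the right-hand sides of \eqref{eq-t}. The map $\Phi$ is continuous, by dominated convergence and because pointwise convergence of $B$-Lipschitz functions is locally uniform. Hence $\Phi$ has a fixed point, which solves the system.

If $\mathcal{S}$ is $km$-periodic, the pairs with $u$ $kP$-periodic and $\mathbf{t}$ $km$-periodic form a non-empty closed convex subset of $\mathcal{K}$, which $\Phi$ maps into itself. In this case we take the fixed point in that subset.

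From now on $(u,\mathbf{t})$ is the fixed point and $M_{j}:=M_{j}(u)$.

\smallskip\noindent\emph{Step 2. We have $u\geq0$.}
Wherever $u<0$, the right-hand side of \eqref{eq-mod} is non-negative, so $Lu\leq u<0$. Suppose that $u(x_{0})<0$ and, by symmetry, that $u'(x_{0})\leq0$. To the right of $x_{0}$, the function $e^{cx}u'$ decreases as long as $u<0$. Hence $u\leq u(x_{0})$ on $[x_{0},+\infty\mathclose{[}$. On that half-line $(u'+cu)'\leq u(x_{0})<0$, which contradicts the boundedness of $u$ and $u'$.

Equation \eqref{eq-mod} therefore reads
\begin{equation}\label{eq-mod2}
Lu=(u-R)^{+}-F(u,\mathbf{t}).
\end{equation}

\smallskip\noindent\emph{Step 3. For every $j$ we have $M_{j}=t_{j}\notin\{r,\rho,R\}$.}
By \eqref{eq-t}, $t_{j}$ is the right endpoint of $J_{j}$ if $(-1)^{\mathcal{S}_{j}}(M_{j}-t_{j})>0$, and the left endpoint if this quantity is negative. Checking the three symbols, and recalling that $M_{j}\geq0$, we get
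\begin{equation}\label{eq-alt}
M_{j}>t_{j}\ \Longrightarrow\ t_{j}\in\{r,R\},\qquad\qquad M_{j}<t_{j}\ \Longrightarrow\ t_{j}=\rho.
\end{equation}
It is thus enough to exclude the following two cases.

Suppose that $t_{j}=\rho$ and $M_{j}\leq\rho$. On $I_{j}^{+}$, the function $w:=u-M_{j}+\rho$ is non-negative and has maximum $\rho$. Since $u<R$ there, \eqref{eq-mod2} gives $Lw=-\lambda a^{+}g(w)$. This contradicts Lemma~\ref{lem-rho}.

Suppose that $t_{j}\in\{r,R\}$ and $M_{j}\geq t_{j}$. By \eqref{eq-mod2}, Lemma~\ref{lem-mu} applies and yields $i\in\{j-1,j+1\}$ with $M_{i}\geq M_{j}+1$. Then $M_{i}>t_{i}$, so $t_{i}\in\{r,R\}$ by \eqref{eq-alt}. The index $i$ thus falls under the same case as $j$. Iterating, we find that $u$ is unbounded, a contradiction.

\smallskip\noindent\emph{Step 4. Conclusion.}
By Step~3, $u$ is coded by $\mathcal{S}$. On $I_{j}^{-}$ we have $Lu\geq0$, so $u\leq\max\{M_{j},M_{j+1}\}<R$ there. Hence $0\leq u<R$ on $\R$. Since $M_{j}=t_{j}$ for all $j$, equation \eqref{eq-mod2} is exactly $\Eq$.

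By $(g_{0})$ the quotient $g(s)/s$ is bounded, so $u$ solves a linear equation $Lu+p(x)u=0$ with $p\in L^{1}_{\mathrm{loc}}$. A zero of $u$ would be a double zero and would force $u\equiv0$, which is impossible because $\mathcal{S}\neq0$. Thus $u>0$. No constant in $\mathopen{]}0,1\mathclose{[}$ solves $\Eq$, so $u$ is non-constant. Finally, different strings code different solutions, and there are $3^{m}-1$ non-zero strings of length $m$.
\end{proof}

\section{Two solutions for weights of negative mean}\label{sec-4}

In this section we prove Theorem~\ref{th-exis}, using a single unknown height. We write $q:=a_{\lambda,\mu}$ and assume that $g\in\mathcal{C}^{1}([0,1])$ and $\int_{0}^{P}q<0$. The following lemma takes the place of Lemma~\ref{lem-mu}. Its change of variable is an integrated form of the substitution $u'/g(u)$ used in \cite{BFS}.

\begin{lemma}\label{lem-mean}
If $t\in\mathopen{]}0,1\mathclose{[}$ is sufficiently close to $0$ or to $1$, there is no $P$-periodic $w$ with $\max w=t$ and $Lw+qg(w)\geq0$.
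\end{lemma}

\begin{proof}
Let $Q:=\int_{0}^{P}|q|$ and choose $\delta>0$ with $\int_{0}^{P}q+\delta EPQ^{2}<0$. Since $g'(0)=0$ and $g'(1)\leq0$, there is $\theta\in\mathopen{]}0,\frac12\mathclose{[}$ such that $g'\leq\delta$ on $[0,2\theta]\cup[1-2\theta,1]$. Let $t$ be $\theta$-admissible, with $t\leq\theta$ or $t\geq1-\theta$.

Suppose that $w$ exists, and let $w(x_{0})=t$, so that $w'(x_{0})=0$. Lemma~\ref{lem-level} and \eqref{eq-int} give $w'\geq-\theta t/P$ on $[x_{0},x_{0}+P]$. Hence $(1-\theta)t\leq w\leq t$, and so $g(w)>0$ and $g'(w)\leq\delta$. The periodic function
\[
z:=\exp\Bigl(\delta\int_{t}^{w}\frac{\mathrm{d}s}{g(s)}\Bigr)
\]
satisfies $0<z\leq1$, $z(x_{0})=1$, $z'(x_{0})=0$, and
\[
Lz=\delta z\Bigl(\frac{Lw}{g(w)}+\bigl(\delta-g'(w)\bigr)\frac{(w')^{2}}{g(w)^{2}}\Bigr)\geq-\delta qz.
\]
By \eqref{eq-int} we get $1-z\leq\delta EPQ$. Integrating the inequality for $Lz$ over a period, we reach the contradiction
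\[
0\leq\int_{0}^{P}qz\leq\int_{0}^{P}q+\delta EPQ^{2}<0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-exis}]
Choose $r<\rho<R$ such that Lemma~\ref{lem-mean} applies to $t=r$ and to $t=R$. For a continuous $P$-periodic $w$, put
\[
\kappa(w):=\int_{0}^{P}qg(w)\Big/\int_{0}^{P}a^{+}.
\]
The function $\kappa(w)a^{+}-qg(w)$ has zero mean. Hence there is a unique $P$-periodic $v=V(w)$ with $Lv=\kappa(w)a^{+}-qg(w)$ and $\max v=0$. The map $V$ is continuous in the uniform norm. Since $g$ is bounded, its values are uniformly bounded and uniformly Lipschitz.

Let $(J,\nu)$ be either $([r,\rho],-1)$ or $([\rho,R],1)$. By the Schauder--Tychonoff theorem, the map
\[
(w,t)\longmapsto\bigl(t+V(w),\ \pi_{J}(t+\nu\kappa(w))\bigr),\qquad t\in J,
\]
has a fixed point. With $\kappa:=\kappa(w)$, it satisfies
\[
Lw+qg(w)=\kappa a^{+},\qquad\max w=t.
\]
Moreover, $\kappa>0$ implies $t\in\{r,R\}$, and $\kappa<0$ implies $t=\rho$.

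Lemma~\ref{lem-mean} excludes the case $\kappa\geq0$, $t\in\{r,R\}$, so $\kappa\leq0$. Then $Lw\leq0$ wherever $w<0$. The components of $\{w<0\}$ are bounded, so the minimum principle gives $w\geq0$. Since $Lw\geq0$ on each $I_{j}^{-}$, the maximum of $w$ is attained on some $I_{j}^{+}$, where $Lw\leq-\lambda a^{+}g(w)$. Lemma~\ref{lem-rho} then gives $t\neq\rho$.

Therefore $\kappa=0$ and $t$ is interior to $J$. So $w$ solves $\Eq$, and it is positive and non-constant as in Step~4 above. The two choices of $J$ give $u_{s}$ and $u_{\ell}$.
\end{proof}

\section{Related remarks}\label{sec-5}

\subsection{Subharmonic solutions}
As observed in \cite[Remark 5.1]{BFS}, the coding produces subharmonics of every order $k\geq2$. Take the $km$-periodic sequence with $\mathcal{S}_{1}=1$ and $\mathcal{S}_{2}=\dots=\mathcal{S}_{km}=0$. The corresponding $kP$-periodic solution satisfies $M_{1}>r>M_{1+\ell m}$ for $1\leq\ell<k$, so it is not $\ell P$-periodic for any such $\ell$.

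\subsection{The constants}
The thresholds in Theorems~\ref{th-mult} and~\ref{th-chaos} are explicit. The number $\lambda^{*}$ is determined by $m$ linear Dirichlet problems and does not depend on the values of $a^{-}$. With $\varepsilon$ computed for $\theta=\frac12$, one may take any $r\in\mathopen{]}0,\rho\mathclose{[}$ with $\max_{[0,r]}g\leq\varepsilon r$, and any $R\in\mathopen{]}\rho,1\mathclose{[}$ with $K(1-R)\leq\varepsilon R$. Then $\mu^{*}$ is given by \eqref{eq-mu}.

\begin{thebibliography}{99}

\bibitem{BT} S.~Baranzini, S.~Terracini, \emph{Analytic rigidity and symbolic dynamics for two-centre billiards}, arXiv:2609.02310.

\bibitem{BFS} A.~Boscaggin, G.~Feltrin, E.~Sovrano, \emph{High multiplicity and chaos for an indefinite problem arising from genetic models}, Adv. Nonlinear Stud. 20 (2020), 675--699. Statements are numbered as in the preprint of May 2019, arXiv:1905.04671.

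\bibitem{BFZ16} A.~Boscaggin, G.~Feltrin, F.~Zanolin, \emph{Pairs of positive periodic solutions of nonlinear ODEs with indefinite weight: a topological degree approach for the super-sublinear case}, Proc. Roy. Soc. Edinburgh Sect. A 146 (2016), 449--474.

\bibitem{BFZ18} A.~Boscaggin, G.~Feltrin, F.~Zanolin, \emph{Positive solutions for super-sublinear indefinite problems: high multiplicity results via coincidence degree}, Trans. Amer. Math. Soc. 370 (2018), 791--845.

\bibitem{DH} C.~De Coster, P.~Habets, \emph{Two-Point Boundary Value Problems: Lower and Upper Solutions}, Elsevier, Amsterdam, 2006.

\bibitem{FS} G.~Feltrin, E.~Sovrano, \emph{An indefinite nonlinear problem in population dynamics: high multiplicity of positive solutions}, Nonlinearity 31 (2018), 4137--4161.

\bibitem{FZ15} G.~Feltrin, F.~Zanolin, \emph{Multiple positive solutions for a superlinear problem: a topological approach}, J. Differential Equations 259 (2015), 925--963.

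\bibitem{FZ17} G.~Feltrin, F.~Zanolin, \emph{Multiplicity of positive periodic solutions in the superlinear indefinite case via coincidence degree}, J. Differential Equations 262 (2017), 4255--4291.

\bibitem{GHZ} M.~Gaudenzi, P.~Habets, F.~Zanolin, \emph{An example of a superlinear problem with multiple positive solutions}, Atti Sem. Mat. Fis. Univ. Modena 51 (2003), 259--272.

\bibitem{GRLG} R.~G\'omez-Re\~nasco, J.~L\'opez-G\'omez, \emph{The effect of varying coefficients on the dynamics of a class of superlinear indefinite reaction-diffusion equations}, J. Differential Equations 167 (2000), 36--72.

\bibitem{GD} A.~Granas, J.~Dugundji, \emph{Fixed Point Theory}, Springer, New York, 2003.

\bibitem{Kw} M.~K.~Kwong, \emph{On Krasnoselskii's cone fixed point theorem}, Fixed Point Theory Appl. 2008, Art. ID 164537.

\bibitem{LNS} Y.~Lou, W.-M.~Ni, L.~Su, \emph{An indefinite nonlinear diffusion problem in population genetics. II. Stability and multiplicity}, Discrete Contin. Dyn. Syst. 27 (2010), 643--655.

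\bibitem{Ma} J.~Mawhin, \emph{Variations on the Brouwer fixed point theorem: a survey}, Mathematics 8 (2020), Art. 501.

\bibitem{Pr} R.~Precup, \emph{A vector version of Krasnosel'ski\u{\i}'s fixed point theorem in cones and positive periodic solutions of nonlinear systems}, J. Fixed Point Theory Appl. 2 (2007), 141--151.

\end{thebibliography}

\end{document}
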